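\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Minimal time for the dynamical creation of N00N states in a double well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast $N$ bosons, initially in one well of a double well, can be brought into a N00N state. The Bose-Hubbard interaction $U$ is fixed, while tunneling rate and bias are arbitrary functions of time. We prove that for $N\to\infty$ the optimal fidelity jumps from $1/2$ to $1$ at the time $T_N=\ln N/(|U|N)$. Before this time no protocol gives finite weight to both Fock states of the N00N state. After it, a sequence of stretching, reshaping and refocusing steps creates the N00N state with vanishing error. The threshold is twice the time in which a wave packet can spread to macroscopic size. In an asymmetric double well only the mean of the two interaction strengths matters.
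\end{abstract}

\maketitle

\section{Introduction}

Bosons in a double well can be prepared in the Fock state $|N,0\rangle$, with all particles on one side. Tunneling and interaction then produce entangled states. The most prominent target is
\begin{equation}
|N00N\rangle=\frac{1}{\sqrt2}\left[|N,0\rangle+e^{i\phi}|0,N\rangle\right],
\end{equation}
the bosonic form of the Greenberger-Horne-Zeilinger (GHZ) state. The loss of one particle destroys its coherence, so the time needed to create it is as important as its fidelity.

Ziegler \cite{ziegler} studied the evolution of $|N,0\rangle$ after a quench of the tunneling rate. He found that a moderate interaction $U$ favors a simultaneous overlap with both Fock states. For $N=20$ the most frequent values of the two amplitudes were near $0.35$, which corresponds to a fidelity near $0.25$. This leaves open how large the fidelity can be made for many particles, and how soon.

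Several faster or more accurate schemes are known. One-axis twisting between two rotations gives a perfect N00N state in the time $\pi/(4|U|)$ \cite{agarwal,molmer}. Periodic driving \cite{watanabe,vanhaele} and adiabatic passage \cite{bychek} have also been proposed. Motion along a classical separatrix gives a macroscopic superposition of broad wave packets in a time close to $\ln N/(2|U|N)$ \cite{micheli}, and a semiclassical control analysis suggested that this scale cannot be beaten \cite{lapert}. Related GHZ-like states were obtained in Ref.~\cite{zhang}. Numerically optimized controls reach fidelities above $0.99$ for $N\le2000$ in a time proportional to $N^{1/3}/(|U|N)$ \cite{wen}.

The strongest asymptotic results concern distinguishable qubits with programmable all-to-all couplings of order one. Yin \cite{yin} proved that encoding a qubit in a GHZ state takes a time $\Omega(\ln N/N)$, and gave a numerically accurate protocol of duration $O(\ln^2N/N)$. Shou, Mooney, Upadhyaya and Gorshkov \cite{shou} proved that fidelity $1-o(1)$ is reached in a time $O(\ln N/N)$. Their protocol addresses a control qubit and two registers separately, which is impossible for identical bosons in two modes. Neither work determines the optimal prefactor.

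Here we prove that the double well alone reaches fidelity $1-o(1)$ on the logarithmic time scale, and we find the exact prefactor. For every fixed fidelity strictly between $1/2$ and $1$, the minimal creation time is
\begin{equation}
[1+o(1)]\,T_N,\qquad T_N=\frac{\ln N}{|U|N}.
\label{TN}
\end{equation}
The usual speed limit, based on the growth of fluctuations, gives only $T_N/2$. Thus both the protocol and the lower bound require new arguments.

Sect.~\ref{model} defines the control problem and Sect.~\ref{free} treats the case $U=0$. The lower bound is derived in Sect.~\ref{lower} and the protocol in Sect.~\ref{upper}. The theorem is stated in Sect.~\ref{results} and discussed in Sect.~\ref{discussion}. Four lemmas are proved in the appendices.

\section{Model}
\label{model}

With $n_j=a_j^\dagger a_j$, the Hamiltonian is
\begin{equation}
H(t)=J(t)(a_1^\dagger a_2+a_2^\dagger a_1)+\Delta(t)(n_1-n_2)+U_1n_1^2+U_2n_2^2 .
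\label{bh}
\end{equation}
The constants $U_1,U_2$ are fixed. The controls $J$ and $\Delta$ are real and piecewise continuous, with no bound on their size. The quench of Ref.~\cite{ziegler} has constant $J$ and $\Delta=0$.

We start from $|\Psi_0\rangle=|N,0\rangle$ and write $c_0=\langle N,0|\Psi_T\rangle$ and $c_N=\langle0,N|\Psi_T\rangle$. The phase $\phi$ can be adjusted by a final bias pulse. The fidelity and its optimum are therefore
\begin{equation}
F=\max_\phi|\langle N00N|\Psi_T\rangle|^2=\frac12\left(|c_0|+|c_N|\right)^2,
\qquad F_N(T)=\sup_{J,\Delta}F .
\label{fid}
\end{equation}
The function $F_N(T)$ is nondecreasing and at least $1/2$, because $J=0$ freezes $|c_0|$ and $|c_N|$.

The operators $S_x+iS_y=a_1^\dagger a_2$ and $S_z=(n_1-n_2)/2$ form a spin $N/2$. Up to a constant,
\begin{equation}
H=2US_z^2+2JS_x+[2\Delta+N(U_1-U_2)]S_z,\qquad U=\frac{U_1+U_2}{2}.
\label{spin}
\end{equation}

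\subsection{Evolution of the controlled system}
\label{control}

Let $U\ne0$. Since $H$ is real, $H\to-H$ only conjugates the amplitudes, and we may take $U>0$. We put
\[
\hbar=\frac2{N+1},\qquad \mathbf s=\hbar\mathbf S,\qquad [s_x,s_y]=i\hbar s_z,
\]
and measure time in units of $1/[U(N+1)]$. Then $i\hbar\partial_t\Psi=h\Psi$, where $h$ is $s_z^2$ plus freely controlled multiples of $s_x$ and $s_z$. In these units $T_N$ is $(1+1/N)\ln N$.

At fixed $N$, short strong pulses approximate any rotation arbitrarily well in arbitrarily short time. Hence $(\mathbf n\cdot\mathbf s)^2$ is available for every unit vector $\mathbf n$. By the Trotter formula, so are positive combinations of such terms, together with any linear term (cf.\ Ref.~\cite{liu}). Moreover, $\mathbf s^2$ is a constant. A real symmetric quadratic form with eigenvalues $q_1\le q_2\le q_3$ can therefore be simulated for unit time at a \emph{cost}, meaning actual duration, of
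\begin{equation}
(q_2-q_1)+(q_3-q_1).
\label{cost}
\end{equation}
Because $F_N$ is a supremum, these approximations can be treated as exact. Products of spin components in Hamiltonians are always symmetrized.

\section{Double well: vanishing mean interaction}
\label{free}

For $U=0$ the Hamiltonian (\ref{spin}) generates rotations, and the state remains a spin coherent state. If $\vartheta$ is its polar angle, then $|c_0|=\cos^N(\vartheta/2)$ and $|c_N|=\sin^N(\vartheta/2)$. For $N\ge2$, all controls and all times,
\begin{equation}
|c_0c_N|\le2^{-N},\qquad F\le\frac12 .
\label{zero}
\end{equation}
This covers noninteracting bosons. It also covers the asymmetric well $U_1=-U_2$ of Ref.~\cite{ziegler}, and accounts for the suppression of the N00N state observed there.

\section{Double well: interacting Bose gas}

\subsection{Evolution before the threshold}
\label{lower}

Fix $0<\delta<1/6$ and consider a total time
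\begin{equation}
t_f\le(1-6\delta)\ln N .
\label{tf}
\end{equation}
We show that if a finite part of the state ends in one Fock state, then the whole state ends near it. In this subsection $N$ is large, all times lie in $[0,t_f]$, and constants are independent of $N$ and of the controls.

In the frame that rotates with the linear part of $h$ we have $h=\pm(\mathbf n(t)\cdot\mathbf s)^2$. The minus sign is included to cover the reversed evolution. The two final Fock states become antipodal coherent states. The Heisenberg operators obey
\begin{equation}
\dot{\mathbf s}=Q(\mathbf s,\mathbf s),\qquad
Q(\mathbf A,\mathbf B)=\pm\left[(\mathbf n\cdot\mathbf A)(\mathbf n\times\mathbf B)+(\mathbf n\times\mathbf A)(\mathbf n\cdot\mathbf B)\right].
\label{heis}
\end{equation}
The linearization at $\mathbf u\in\mathbb R^3$ is
$L_{\mathbf u}\mathbf v=\pm2[(\mathbf n\cdot\mathbf u)\,\mathbf n\times\mathbf v+(\mathbf n\times\mathbf u)(\mathbf n\cdot\mathbf v)]$.
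Its first term is antisymmetric, and $\mathbf n\times\mathbf u$ is orthogonal to $\mathbf n$. Therefore
\begin{equation}
|\mathrm{Re}\,(\bar{\mathbf v}\cdot L_{\mathbf u}\mathbf v)|\le|\mathbf u|\,|\mathbf v|^2
\qquad(\mathbf v\in\mathbb C^3).
\label{rate}
\end{equation}
This inequality fixes the prefactor in Eq.~(\ref{TN}).

We identify $|N-k,k\rangle$ with the oscillator state $|k\rangle$ of a boson $b$, and let $\Pi_M$ project on $k\le M$. At time zero \cite{hp},
\begin{equation}
s_x+is_y=\hbar\sqrt N\,(1-b^\dagger b/N)^{1/2}\,b,\qquad s_z=\hbar(N/2-b^\dagger b).
\label{hp}
\end{equation}
For a polynomial $A=\sum A_{jk}b^{\dagger j}b^k$ and $R\ge1$ define
\[
|A|_R^2=\sum_{j,k}|A_{jk}|^2R^{2(j+k)} .
\]
For a triple of polynomials we also sum over the components. The Cauchy-Schwarz inequality gives
\begin{equation}
|A|_{\sqrt R}^2\le|A|_1|A|_R .
\label{interp}
\end{equation}

We approximate $\mathbf s(t)$ by a triple $\mathbf Y(t)$ of Hermitian polynomials of degree at most $K$. Its initial value is Eq.~(\ref{hp}), with the square root expanded to order $\lfloor(K-1)/2\rfloor$. It evolves by
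\begin{equation}
\dot{\mathbf Y}=Q(\mathbf Y,\mathbf Y)-\mathbf E,
\label{trunc}
\end{equation}
where $\mathbf E$ consists of the normally ordered terms of $Q(\mathbf Y,\mathbf Y)$ of degree above $K$. We write $\mathbf Y=\mathbf u+\mathbf y$, where $\mathbf u\in\mathbb R^3$ is the constant term. Finally, we fix an integer $m$ with $4\delta m>1/2$ and the radii
\[
R_j=N^{\delta/2^j},\qquad 0\le j\le\lceil1/\delta\rceil .
\]

\medskip\noindent\textbf{Lemma 1} (App.~\ref{appA}). \emph{There is a $K=K(\delta,m)$ with the following property. Let $R$ be one of the $R_j$, and suppose that}
\begin{equation}
|\mathbf y(t')|_R\le N^{-\delta/3}\qquad(0\le t'\le t).
\label{small}
\end{equation}
\emph{Then $|\mathbf y(t)|_R\le2e^{t-t'}|\mathbf y(t')|_R$ for $t'\le t$. Moreover, on $[0,t]$ and for every fixed $M$,}
\[
|\mathbf u|\le1+O(N^{-\delta/3}),\qquad|\mathbf E|_1=O(N^{-m}),\qquad\|(s_i-Y_i)\Pi_M\|=O(N^{-m}).
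\]

Initially $|\mathbf y|_{R_0}=O(N^{\delta-1/2})$. By continuity, Eq.~(\ref{small}) with $R=R_0$ then persists for $t\le t_f/2$. Since $|\mathbf y|_1\le|\mathbf y|_{R_0}/R_0$, we obtain for these times
\begin{equation}
|\mathbf y(t)|_{R_0}=O(N^{-2\delta}),\qquad\|(s_i(t)-u_i(t))|0\rangle\|=O(N^{-3\delta}).
\label{half}
\end{equation}
This is the usual speed limit: a coherent state cannot spread macroscopically before $T_N/2$. To go beyond it we use an algebraic fact. We write $\mathrm{ad}_AB=[A,B]$.

\medskip\noindent\textbf{Lemma 2} (App.~\ref{appB}). \emph{Let $\zeta\ne0$ be a Hermitian polynomial in $b,b^\dagger$ with $\mathrm{ad}_\zeta^m\,b=0$. Then the vectors $\zeta|k\rangle$, $k\ge0$, span a dense subspace of the oscillator space.}

\medskip
It implies that a finite part of the state cannot be focused while the rest stays spread out.

\medskip\noindent\textbf{Lemma 3.} \emph{Consider a sequence of protocols and times $t$ for which Eq.~(\ref{small}) holds. Suppose there are bounded real numbers $\gamma_i$ and unit vectors $\Phi$, with $|\langle\Phi|0\rangle|$ bounded away from zero, such that}
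\begin{equation}
\|(s_i(t)-\gamma_i)\Phi\|=O(N^{-3\delta})\qquad(i=x,y,z).
\label{focus}
\end{equation}
\emph{Then $|Y_i(t)-\gamma_i|_1\le N^{-2\delta}$ for all large $N$.}

\medskip\noindent\emph{Proof.} Otherwise there is a component $i$ with $\rho=|Y_i(t)-\gamma_i|_1>N^{-2\delta}$ along a subsequence. Put $Z=(Y_i(t)-\gamma_i)/\rho$. Along a further subsequence, $Z$ converges to a Hermitian polynomial $\zeta$ with $|\zeta|_1=1$, and $\Phi$ converges weakly to a vector $v\ne0$. Lemma 1 and Eq.~(\ref{focus}) give $\langle\Phi|Z|k\rangle\to0$ for every $k$. Hence $v$ is orthogonal to all $\zeta|k\rangle$. This contradicts Lemma 2 once we show $\mathrm{ad}_\zeta^mb=0$.

Keep $Z$ fixed and set $\mathbf D_k(t')=\mathrm{ad}_Z^k\mathbf Y(t')$ for $1\le k\le m$ and $t'\le t$. These polynomials have bounded degree. Let $\epsilon=\hbar/\rho$. Since $\rho=O(1)$, we have $N^{-m}=O(\epsilon^k)$.

The spin commutation relations give $\|\mathrm{ad}_{s_i(t)}^ks_j(t)\|\le\hbar^k$. Replace the factors $s$ by $Y$ one at a time, starting from the right. By Lemma 1 this changes any fixed matrix element by $O(N^{-m})$. Finitely many matrix elements determine a polynomial of bounded degree. Thus $|\mathbf D_k(t)|_1=O(\epsilon^k)$.

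Next, apply $\mathrm{ad}_Z^k$ to Eq.~(\ref{trunc}):
\[
\dot{\mathbf D}_k=L_{\mathbf u}\mathbf D_k+Q(\mathbf y,\mathbf D_k)+Q(\mathbf D_k,\mathbf y)
+\sum_{l=1}^{k-1}\binom kl Q(\mathbf D_l,\mathbf D_{k-l})-\mathrm{ad}_Z^k\mathbf E .
\]
Eq.~(\ref{rate}), applied to each coefficient, yields
\[
\Big|\frac{d}{dt'}|\mathbf D_k|_1\Big|\le(1+CN^{-\delta/3})|\mathbf D_k|_1+C\sum_{l=1}^{k-1}|\mathbf D_l|_1|\mathbf D_{k-l}|_1+CN^{-m}.
\]
We integrate backwards from $t$. Gronwall's inequality and induction on $k$ give
\[
|\mathbf D_k(t')|_1\le C(\epsilon\,e^{t-t'})^k .
\]
By Eq.~(\ref{tf}), $\epsilon e^t\le2N^{-4\delta}$, so that $\sqrt N\,\mathbf D_m(0)\to0$. Since $\sqrt N\,[Y_x(0)+iY_y(0)]\to2b$, this means $\mathrm{ad}_\zeta^mb=0$. \hfill$\square$

\medskip
Now take any sequence of protocols for which $|c_0|$ stays bounded away from zero. Let $\Phi$ be the corresponding final Fock state, evolved back to time zero, so that $|\langle\Phi|0\rangle|=|c_0|$. Apply Eq.~(\ref{half}) to the reversed evolution, which also starts from a coherent state. It shows that Eq.~(\ref{focus}) holds for every $t\in[t_f/2,t_f]$, with suitable $\gamma_i(t)$.

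Put $t_0=t_f/2$ and $t_{j+1}=\min\{t_f,\,t_j+\frac\delta2\ln N\}$. We claim that Eq.~(\ref{small}) holds on $[0,t_j]$ with $R=R_j$, and that
\[
|\mathbf y(t_j)|_{R_j}\le N^{-\delta}.
\]
For $j=0$ this follows from Eq.~(\ref{half}). If the claim holds for $j$, Lemma 1 and continuity give $|\mathbf y|_{R_j}\le2N^{-\delta/2}$ on $[t_j,t_{j+1}]$. Lemma 3 then gives $|\mathbf y(t_{j+1})|_1\le\sqrt3N^{-2\delta}$. Since $R_{j+1}=\sqrt{R_j}$, Eq.~(\ref{interp}) proves the claim for $j+1$.

We reach $t_f$ after at most $\lceil1/\delta\rceil$ steps. There we may take for $\boldsymbol\gamma$ the unit vector of the chosen Fock state. Lemmas 1 and 3 give
\[
\|(\boldsymbol\gamma\cdot\mathbf s(t_f)-1)|0\rangle\|=O(N^{-2\delta}).
\]
The other Fock state is an eigenvector of $\boldsymbol\gamma\cdot\mathbf s$ with eigenvalue $-N/(N+1)$. Hence $c_N=O(N^{-2\delta})$. The roles of $c_0$ and $c_N$ can be exchanged, and the sequence of protocols was arbitrary. Under condition (\ref{tf}) we therefore have
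\begin{equation}
\sup_{J,\Delta}|c_0c_N|\to0\qquad(N\to\infty).
\label{nogo}
\end{equation}

\subsection{Creation of the N00N state}
\label{upper}

The protocol stretches $|N,0\rangle$ into a long thin packet, reshapes it into two packets, and contracts these into the two Fock states. Stretching and refocusing are also the basis of Ref.~\cite{yin}. The new task is to do the reshaping without a control qubit, with a momentum error $o(1/N)$, and in a negligible fraction of the time.

Choose a right-handed frame with components $s_1,s_2,s_3$. Represent the eigenvector of $S_3$ with eigenvalue $l$ by $e^{il\theta}/\sqrt{2\pi}$. Then
\begin{equation}
s_3=\hat p=-i\hbar\partial_\theta,\qquad s_1+is_2=e^{i\theta/2}\sqrt{1-\hat p^2}\,e^{i\theta/2}.
\label{circle}
\end{equation}
The classical variables $z=(\theta,p)$ obey $\dot\theta=\partial_ph$ and $\dot p=-\partial_\theta h$.

Let $z(x)$ be a curve over a compact interval $I$, with $\theta'>0$, $|\theta|<\pi$ and $|p|\le1/2$. Let $f$ be a smooth profile, independent of $N$ and supported in the interior of $I$. We define the WKB state
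\begin{equation}
\Psi[z,f](\theta(x))=\frac{f(x)}{\sqrt{\theta'(x)}}\exp\Big(\frac i\hbar\int^xp\,d\theta\Big).
\label{wkb}
\end{equation}
Its norm is $\|f\|$. Constant phases of such states will not be tracked.

\medskip\noindent\textbf{Lemma 4} (App.~\ref{appC}). \emph{Let $h$ be a polynomial of degree at most two in $\mathbf s$, with bounded time-dependent coefficients. Let the curves $z_t$ be as above and follow its classical flow. Suppose that $\theta_t'\ge w(t)/C$ and $|\partial_x^kz_t|\le Cw(t)$ for $k=1,2,3$, where $w(t)\le1$. Then $\Psi[z_0,f]$ evolves into $\Psi[z_t,f]$, up to a phase and an error of norm $O(\hbar\int_0^tw^{-2}dt')$.}

\medskip
All our curves are holomorphic in $x$ near $I$, so the upper bounds follow from Cauchy estimates.

Fix $0<\kappa<1/6$ and put $w_*=N^{-\kappa}$. We call a curve over two disjoint compact intervals \emph{narrow with limit $\xi$} if
\[
z(x)=w_*\big(\xi_N(x),\pi_N(x)\big).
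\]
Here $\xi_N$ and $\pi_N$ are real for real $x$, and holomorphic and uniformly bounded on a fixed complex neighborhood of the intervals. On this neighborhood $\xi_N\to\xi$ uniformly. On the union of the intervals, $\xi$ is injective and $\xi'>0$.

\subsubsection{Stretching}

We use the twist-and-turn Hamiltonians \cite{micheli}
\begin{equation}
h_\pm=\pm\left[\tfrac12(s_2\pm s_3)^2+s_1-1\right]=\theta p+O(|z|^4).
\label{tnt}
\end{equation}
Both are even in $z$. By Eq.~(\ref{cost}), $h_+$ and $-h_-$ have unit cost.

Let $p_0=(\ln N)^{-1/2}$. Let $z_c(t)$ be the trajectory on the stable manifold of $h_-$ that starts at the point $(\theta_0,p_0)$ near the origin. It obeys $|z_c(t)|\le Cp_0e^{-t/2}$. For a fixed offset $\ell>0$ define $\tau$ and $w_0$ by
\[
\tau p_0-\frac\pi2=\theta_0+\ell w_0,\qquad w_0=\tau\sqrt\hbar .
\]
Then $\tau$ is of order $\sqrt{\ln N}$.

Rotate the two Fock states to the antipodal points $\pm(-\pi/2,p_0)$, and apply $h=s_3^2/2$ for the time $\tau$. By the de Moivre-Laplace theorem, their binomial amplitudes can be replaced by Gaussians $\exp[-(p\mp p_0)^2/2\hbar]$ with an error $o(1)$ in norm. The twisting multiplies them by $e^{-i\tau p^2/2\hbar}$. Poisson summation then gives wave functions proportional to
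\[
\exp\Big[\pm\frac{ip_0\theta}\hbar-\frac{(\theta\mp\theta_0\mp\ell w_0)^2}{2\hbar(1+i\tau)}\Big].
\]
Note that $\tau^2/(1+i\tau)=1-i\tau+O(1/\tau)$. Up to $o(1)$ these are therefore states of the form (\ref{wkb}), with curves and profiles
\begin{equation}
z_0(x)=\pm z_c(0)+w_0\Big(x,\frac{x\mp\ell}\tau\Big),\qquad G(x\mp\ell),\qquad G(x)=\pi^{-1/4}e^{-x^2/2}.
\label{start}
\end{equation}
The Gaussians will be replaced by compactly supported profiles below.

Now evolve with $h_-$. Put $w(t)=w_0e^t$ and $z_t=\pm z_c(t)+w(t)v_t$. Then
\[
\dot v=\mathrm{diag}(0,-2)\,v+O\big((|z_c|^2+w^2|v|^2)|v|\big).
\]
We stop when $w=w_*$, which takes a time at most $(\frac12-\kappa)\ln N$. Since $\int(|z_c|^2+w^2)dt=o(1)$, we have $v_t=(x,0)+o(1)$ throughout, uniformly for bounded complex $x$. At the end $|z_c|\le C(w_0/w_*)^{1/2}=o(w_*)$, because $\kappa<1/6$. Restricted to disjoint intervals, the two curves thus form a narrow curve with limit $\xi(x)=x$. The error in Lemma 4 is $O(\hbar/w_0^2)=O(\tau^{-2})$.

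We call this whole evolution $V_2$. Similarly, $V_1$ rotates $|N,0\rangle$ to $z=0$, twists it for the same time $\tau$, and stretches it with $h_+$. The same calculation, with $z_c=0$ and no offset, gives a narrow curve with limit $x$ and profile $G(x)$. Each of $V_1$ and $V_2^{-1}$ costs at most $(\frac12-\kappa)\ln N+O(\sqrt{\ln N})$.

\subsubsection{Reshaping and refocusing}

Define the transported profile by $(\xi_*f)(\xi(x))=f(x)/\sqrt{\xi'(x)}$. For a constant $c>0$, let $z_{\rm flat}(x)=(2\arctan cx,\,0)$.

\medskip\noindent\textbf{Lemma 5} (App.~\ref{appD}). \emph{Let $z$ be narrow with limit $\xi$, and let $c$ be small enough. There is an evolution $W_z$ that maps $\Psi[z,f]$ to $\Psi[z_{\rm flat},\xi_*f]$, up to a phase and an error $o(1)$, for every profile $f$ on either interval. Both $W_z$ and $W_z^{-1}$ cost $\frac32\kappa\ln N+O(1)$.}

\medskip
Fix $\varepsilon>0$. Choose a compact interval $I_+\subset(0,\infty)$ and a profile $f_+$ on it that is within $\varepsilon$, in norm, of the restriction of $G$ to $x>0$. Put $I_-=-I_+$ and $f_-(x)=f_+(-x)$. Define an odd function $\xi$ by
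\begin{equation}
\mathrm{erf}\,(\xi(x)-\ell)=2\,\mathrm{erf}\,x-1\qquad(x>0),
\label{xi}
\end{equation}
with $\ell$ so large that $\xi>0$ on $I_+$. It is analytic and increasing on $I_-\cup I_+$. Differentiation gives $G(\xi-\ell)^2\xi'=2G(x)^2$, so that $\xi$ transports each half of the Gaussian into a full Gaussian:
\begin{equation}
\|\xi_*f_\pm-G(\cdot\mp\ell)/\sqrt2\|\le\varepsilon .
\label{twog}
\end{equation}

We need four narrow curves:
\begin{itemize}
\item $z^{(1)}$ is the curve produced by $V_1$, over $I_\pm$, with limit $x$;
\item $z^{(2)}=w_*(x,\,\xi(x)-x)$, over $I_\pm$, has limit $x$;
\item $z^{(3)}=w_*(\xi(x),\,\xi(x)-x)$, over $I_\pm$, has limit $\xi$;
\item $z^{(4)}$ is the curve produced by $V_2$, over $\xi(I_\pm)$, with limit $x$.
\end{itemize}
Let $W_1,\dots,W_4$ be the evolutions of Lemma 5 for these curves, with a common $c$. The twisting $V_0=e^{-is_3^2/2\hbar}$ moves $z^{(2)}$ to $z^{(3)}$. On the way $\theta_t'=w_*(1-t+t\xi')>0$, so Lemma 4 applies with error $O(\hbar/w_*^2)$. Transporting a density by combining imprinted phases with free motion is an idea used by Beauchard and Pozzoli for Schr\"odinger equations \cite{beauchard}.

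The complete protocol is
\begin{equation}
V_2^{-1}\;W_4^{-1}W_3\;V_0\;W_2^{-1}W_1\;V_1 .
\label{protocol}
\end{equation}
After $V_1$ the state is, up to $O(\varepsilon)+o(1)$, the sum of the two pieces $\Psi[z^{(1)},f_\pm]$. Up to phases and $o(1)$, they evolve as
\[
\Psi[z^{(1)},f_\pm]\ \xrightarrow{W_2^{-1}W_1}\ \Psi[z^{(2)},f_\pm]\ \xrightarrow{V_0}\ \Psi[z^{(3)},f_\pm]\ \xrightarrow{W_4^{-1}W_3}\ \Psi[z^{(4)},\xi_*f_\pm].
\]
By Eqs.~(\ref{start}) and (\ref{twog}), $V_2^{-1}$ maps the last two states to $|N,0\rangle/\sqrt2$ and $|0,N\rangle/\sqrt2$, up to phases and errors $\varepsilon+o(1)$. The phases do not affect Eq.~(\ref{fid}). Adding the costs, we obtain
\begin{equation}
F\ge1-C\varepsilon-o(1)\qquad\text{in a time at most}\quad(1+4\kappa)\ln N+O(\sqrt{\ln N}),
\label{go}
\end{equation}
where $C$ is an absolute constant.

\section{Results}
\label{results}

We return to the original time units.

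\medskip\noindent\textbf{Theorem.} \emph{Let $U=(U_1+U_2)/2\ne0$ and $T_N=\ln N/(|U|N)$. For every fixed $\lambda>0$ with $\lambda\neq1$,}
\begin{equation}
\lim_{N\to\infty}F_N(\lambda T_N)=\begin{cases}1/2&\text{if }\lambda<1,\\1&\text{if }\lambda>1.\end{cases}
\end{equation}
\emph{For $\lambda<1$ the product $c_0c_N$ tends to zero, uniformly over all controls.}

\medskip\noindent\emph{Proof.} For $\lambda<1$ choose $\delta$ with $\lambda<1-6\delta$. Then Eq.~(\ref{nogo}) applies, and $F\le\frac12+|c_0c_N|$. For $\lambda>1$ choose $\kappa$ with $1+4\kappa<\lambda$. In Eq.~(\ref{go}) let first $N\to\infty$ and then $\varepsilon\to0$. \hfill$\square$

\medskip
Since $F_N$ is monotone, Eq.~(\ref{TN}) follows. The lower bound includes every quench and every periodic modulation of $J$ and $\Delta$. The only excluded case, $U_1+U_2=0$, is settled by Eq.~(\ref{zero}).

The theorem also has a qubit form. Up to a constant, $2US_z^2$ equals $U\sum_{j<k}\sigma_j^z\sigma_k^z$ on the symmetric subspace. A uniform Ising coupling of unit strength and global fields therefore prepare the GHZ state, with fidelity $1-o(1)$, in the time $[1+o(1)]\ln N/N$. No choice of global fields gives a smaller prefactor.

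\section{Discussion and Conclusions}
\label{discussion}

The threshold consists of two equal parts. A coherent state has width $N^{-1/2}$ on the Bloch sphere and can be stretched at a rate of at most $|U|N$, to leading order. It becomes macroscopic after $T_N/2$, the time scale of Refs.~\cite{micheli,lapert}. A N00N state requires in addition that both branches return to the width $N^{-1/2}$. One might hope to save time by splitting the packet while it is small, or by exploiting interference. Sect.~\ref{lower} excludes every such shortcut at leading order.

For small $\kappa$, the protocol (\ref{protocol}) spends almost all its time in the two stages generated by $h_+$ and $-h_-$. Up to a rotation, both are the static symmetric double well with $|U/J|=2/(N+1)$. This is close to the ratios $0.1$ for $N=20$ and $0.023$ for $N=100$ at which the spectra of Ref.~\cite{ziegler} were computed. The moderate interaction found there is thus the one that stretches fastest. The steps between the two stages are what bring the fidelity to one.

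Compared with Ref.~\cite{shou}, our protocol needs no addressing of subsystems, and its duration is optimal including the prefactor. That work, on the other hand, encodes an unknown qubit and gives an explicit error rate. We treat state preparation only, and our result is asymptotic. We have not estimated how large $N$ must be, and we make no statement at $\lambda=1$. The protocol assumes arbitrarily fast pulses within the two-mode model and no particle loss. Restricting the controls leaves the lower bound intact, but may increase the optimal time.

In conclusion, a double well with a fixed nonzero mean interaction can turn a Fock state into an asymptotically perfect N00N state, and the minimal time for this is $\ln N/(|U|N)$ to leading order.

\appendix

\section{Polynomial approximation of the spin operators}
\label{appA}

Here we prove Lemma 1. Normal ordering does not raise the degree. Hence $|AB|_R\le C|A|_R|B|_R$ for $R\ge1$, where $C$ depends only on the degrees. We have
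\[
Q(\mathbf Y,\mathbf Y)=Q(\mathbf u,\mathbf u)+L_{\mathbf u}\mathbf y+Q(\mathbf y,\mathbf y),
\qquad\mathbf u\cdot Q(\mathbf u,\mathbf u)=0 .
\]
With Eq.~(\ref{rate}) this gives
\[
\frac d{dt}|\mathbf u|\le C|\mathbf y|_1^2,\qquad
\frac d{dt}|\mathbf y|_R\le(|\mathbf u|+C|\mathbf y|_R)\,|\mathbf y|_R .
\]
The bounds on $\mathbf u$ and $\mathbf y$ follow from Eq.~(\ref{small}), $|\mathbf u(0)|\le1$ and $t\le\ln N$. The dropped terms come from $Q(\mathbf y,\mathbf y)$, so that $|\mathbf E|_1\le R^{-K}|\mathbf E|_R=O(R^{-K})$.

The remainder $\mathbf r=\mathbf s-\mathbf Y$ obeys, on the range of $\Pi_M$,
\[
\dot{\mathbf r}=Q(\mathbf s,\mathbf r)+Q(\mathbf r,\mathbf u)+Q(\mathbf r,\mathbf y)+\mathbf E .
\]
Let $r_M=\max_i\|r_i\Pi_M\|$. Initially $r_M=O(N^{-K/2})=O(R^{-K})$. We have $\|s_i\|\le1$ and $|\mathbf u|\le2$, and $\mathbf y$ raises the occupation by at most $K$. Therefore
\[
r_M(t)\le CR^{-K}+\int_0^t\left(C_0r_M+CN^{-\delta/3}r_{M+K}+CR^{-K}\right)dt',
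\]
where $C_0$ is an absolute constant, independent of $K$ and $M$. For $e_M=\sup_{t'\le t}e^{-C_0t'}r_M(t')$, Gronwall's inequality gives
\[
e_M\le CR^{-K}+CN^{-\delta/3}(\ln N)\,e_{M+K}.
\]
Trivially $e_{M'}=O(1)$ for every fixed $M'$. A fixed number of iterations thus gives $e_M=O(R^{-K})$, and hence $r_M=O(N^{C_0}R^{-K})$. It remains to choose $K$ so that $R_j^K\ge N^{C_0+m}$ for the smallest $R_j$.

\section{Polynomials with nilpotent commutators}
\label{appB}

Here we prove Lemma 2. Let $\mathcal A$ be the algebra of polynomials in the oscillator quadratures $x,p$, with $[x,p]=i$. A \emph{generating pair} is a pair $(q,k)$ that generates $\mathcal A$ and obeys $[q,k]=i$. We use two theorems of Dixmier (Ref.~\cite{dixmier}, Theorems 8.10 and 9.1):
\begin{itemize}
\item[(i)] Every generating pair arises from $(x,p)$ by finitely many affine canonical transformations and shears $(q,k)\to(q,k+g(q))$ with polynomials $g$.
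\item[(ii)] If $\zeta$ is not constant and every element of $\mathcal A$ is annihilated by some power of $\mathrm{ad}_\zeta$, then $\zeta=f(q)$ for a polynomial $f$ and a generating pair $(q,k)$.
\end{itemize}
The coefficients in these statements are complex. We show that for Hermitian $\zeta$ the transformations can be chosen unitary.

A constant $\zeta$ is trivial. Otherwise $\mathrm{ad}_\zeta^m$ annihilates $b$ and $b^\dagger$, so (ii) applies by the Leibniz rule. The elements that commute with $f(q)$ are exactly the polynomials in $q$, as one sees from the highest power of $k$. This algebra is closed under the adjoint, because $\zeta$ is Hermitian. Hence $q$ and $q^\dagger$ are polynomials in each other, and so they are affinely related. After an affine change we have $q=q^\dagger$. Then $[q,k^\dagger]=i$, so $k-k^\dagger$ is a polynomial in $q$, and we may replace $k$ by its Hermitian part.

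Let $\mathcal L=\mathrm{span}(1,q,k)$. By (i), it is reached from $\mathrm{span}(1,x,p)$ through steps
\[
\mathrm{span}(1,q',k')\to\mathrm{span}(1,q',k'+g(q')),\qquad\deg g\ge2 .
\]
Take a shortest such chain. Consecutive steps use elements $q'$ that are not affinely related, since otherwise they could be merged. By induction, each $q'$ has maximal degree in the space before the step, and $g(q')$ supplies the leading homogeneous part of the new element.

If the chain is not empty, $\mathcal L$ therefore contains a nonconstant element $q'$ of less than maximal degree, unique up to an affine change. The elements of maximal degree have leading parts proportional to that of $q'^n$, for some $n\ge2$. Since $\mathcal L$ is closed under the adjoint, we can choose $q'$ Hermitian. A real affine canonical transformation takes $(q,k)$ to a Hermitian pair $(q',k')$. Leading parts of Hermitian elements are real. Hence $k'-\alpha q'^n$ has smaller degree than $k'$ for some real $\alpha$.

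By induction on the maximal degree, $(q,k)$ arises from $(x,p)$ through real affine canonical transformations and real shears. These are implemented by displacements, metaplectic operators and polynomial phase factors, all of which preserve the Schwartz space $\mathcal S$. Thus $\zeta=V^\dagger f(x)V$ on $\mathcal S$, with a unitary $V$ such that $V\mathcal S=\mathcal S$. The space $f\mathcal S$ is dense in $L^2(\mathbb R)$, since $f$ has finitely many zeros. Finally, the states $|k\rangle$ span a dense subspace of $\mathcal S$, and $\zeta$ is continuous on $\mathcal S$. This proves the lemma.

\section{Propagation of WKB states}
\label{appC}

Here we prove Lemma 4. Write $\Psi[z,f]=Ae^{i\varphi/\hbar}$, and let primes denote $\partial_\theta$. The assumptions give
\[
\|A'\|=O(w^{-1}),\quad\|A''\|=O(w^{-2}),\quad\varphi''=O(1),\quad\varphi'''=O(w^{-1}).
\]
Extend $\varphi$ to the real line, with constant $\varphi''$ beyond each end of the curve.

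Consider a symbol $a=e^{ik\theta}g(p)$, where $g(p)=\int\hat g(y)e^{iyp}dy$ is smooth and compactly supported. Its operator $\hat a=e^{ik\theta/2}g(\hat p)e^{ik\theta/2}$ acts as
\[
(\hat a\Psi)(\theta)=e^{ik\theta}\int\hat g(y)\,e^{ik\hbar y/2}\,\Psi(\theta+\hbar y)\,dy .
\]
Taylor's formula gives
\[
\Psi(\theta+\hbar y)=e^{i\varphi/\hbar+iy\varphi'}\left[A+\hbar yA'+\tfrac i2\hbar y^2\varphi''A\right]+O\big((1+y^4)\hbar^2/w^2\big)
\]
in $L^2$. The remainder is supported in two intervals shorter than $2\pi$. The bound therefore survives periodization, or antiperiodization for odd $N$. Integration over $y$ yields
\begin{equation}
\hat a\Psi=e^{i\varphi/\hbar}\left[aA-i\hbar\left(a_pA'+\tfrac12(a_p)'A\right)\right]+O(\hbar^2/w^2),
\label{symbol}
\end{equation}
where $a$ and $a_p=\partial_pa$ are evaluated at $p=\varphi'(\theta)$.

Extend the Hamiltonian by zero to the Fourier modes with $|l|>N/2$. By Eq.~(\ref{circle}), it is a sum of terms $e^{ik\theta/2}g_k(\hat p)e^{ik\theta/2}$ with $|k|\le2$ and bounded $g_k$. For $|p|\le3/4$ the $g_k$ agree with the Fourier coefficients of the classical $h$, up to $O(\hbar^2)$.

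Apply Eq.~(\ref{symbol}) to a smooth cutoff that equals one near $[-\frac12,\frac12]$ and vanishes for $|p|\ge\frac23$. It shows that the part of $\Psi$ with $|\hat p|\ge\frac23$ is $O(\hbar^2/w^2)$. We may therefore cut off the $g_k$ smoothly, and Eq.~(\ref{symbol}) holds with $a=h$.

Since the curve follows the classical flow, we have, after adjusting the additive constant in $\varphi$,
\[
\partial_t\varphi+h=0,\qquad\partial_tA+h_pA'+\tfrac12(h_p)'A=0 .
\]
Thus $\Psi[z_t,f]$ solves the Schr\"odinger equation up to $O(\hbar^2/w^2)$. Duhamel's formula, which contributes a factor $1/\hbar$, completes the proof.

\section{Flattening of a curve}
\label{appD}

Here we prove Lemma 5. We use the canonical coordinates
\[
X=\tan(\theta/2),\qquad P=\frac{2p}{1+X^2}.
\]
For small $P$ and bounded $X$ with $|\mathrm{Im}\,X|\le1/2$,
\begin{equation}
s_2s_3=XP+O(P^3),\qquad s_3(1+s_1)=P+O(P^3),\qquad1+s_1\pm is_2=\frac{\pm2i}{X\pm i}+O(P^2).
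\label{local}
\end{equation}
The first two functions generate dilations and translations of $X$. The third is linear in the spin and has a pole. We move this pole along the curve, and so assemble the required phase from Cauchy's integral formula.

\emph{Expansion.} Choose $c\le1/2$ so that $c|\xi|\le1/4$ on the complex neighborhood of the intervals. Apply $h=s_2s_3$ for the time $\ln(2c/w_*)$. By Eq.~(\ref{cost}) this costs $\frac32\kappa\ln N+O(1)$, and so does its inverse. The classical equations are
\[
\dot X=X[1+O(p^2)],\qquad\dot p=-p\sqrt{1-p^2}\,\frac{1-X^2}{1+X^2}.
\]
Hence $|p|\le Cw_*e^{-t/2}$ and $X_t=e^tX_0[1+o(1)]$. Lemma 4 applies with $w=w_*e^t$ and gives an error $O(\hbar/w_*^2)$. Afterwards, uniformly on a fixed complex neighborhood of the intervals,
\begin{equation}
X(x)=c\,\xi(x)+o(1),\qquad P(x)=O(\eta),
\label{wide}
\end{equation}
with $\eta=N^{-\kappa}$.

We now construct a step of cost $O(1)$ that replaces $\eta$ by $\eta^2$ in Eq.~(\ref{wide}), on a smaller fixed neighborhood. Since $\xi$ is injective with $\xi'>0$, the curve is a graph $P=\varphi'(X)$ over a fixed complex neighborhood of the two image intervals. Here $\varphi$ is holomorphic, real on the real axis, and $O(\eta)$.

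\emph{Representation of the phase.} Surround each image interval $[X_1,X_2]$ by the rectangle
\[
X_1-3g\le\mathrm{Re}\,X\le X_2+3g,\qquad|\mathrm{Im}\,X|\le\sigma=g/2 .
\]
The constant $g\le1$ is so small that the two rectangles are disjoint and lie in the domain of $\varphi$. Define the entire function
\[
\chi(X)=\sqrt{\frac n\pi}\int_{X_1-2g}^{X_2+2g}e^{-n(X-y)^2}dy,\qquad e^{-3ng^2/4}=\eta .
\]
On the rectangle, $|\chi|\le e^{n\sigma^2}=\eta^{-1/3}$. The Gaussian tail bound gives $|\chi|\le e^{n(\sigma^2-g^2)}=\eta$ on its vertical sides. It also gives $|1-\chi|\le\eta$ on the part with $X_1-g\le\mathrm{Re}\,X\le X_2+g$.

Apply Cauchy's formula to $\varphi\chi$ on both rectangles and add the results. For $X$ within distance $\sigma/2$ of either interval, the vertical sides contribute $O(\eta^2)$. The horizontal sides give
\begin{equation}
\varphi(X)=\int\mathcal V_y(X)\,dy+O(\eta^2),\qquad
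\mathcal V_y(X)=\frac{\nu(y)}{X-y+i\sigma}+\frac{\overline{\nu(y)}}{X-y-i\sigma}.
\label{cauchy}
\end{equation}
Here $\nu(y)=-(\varphi\chi)(y-i\sigma)/(2\pi i)$ along the rectangles, and $\nu=0$ elsewhere. In particular $\nu=O(\eta^{2/3})$.

\emph{Removal of the phase.} Choose a piecewise smooth path $\Lambda_t$ of increasing real affine maps, independent of $N$, that starts and ends at the identity and has slope at most $1/\sigma$. On a middle part of the path let $\Lambda_t(X)=(X-y)/\sigma$, where $y$ runs at unit speed across both rectangles. Define $\alpha(t),\beta(t)$ by $\dot\Lambda_t=\alpha\Lambda_t+\beta$. Put $\mu(t)=\nu(y)/(2i\sigma)$ on the middle part and $\mu=0$ otherwise. We apply
\[
h=\alpha\,s_2s_3+\beta\,s_3(1+s_1)+\mu\,(1+s_1+is_2)+\bar\mu\,(1+s_1-is_2).
\]
This evolution and its inverse cost $O(1)$.

Use the moving canonical coordinates $\tilde X=\Lambda_t^{-1}(X)$ and $\tilde P=\Lambda_t'P$. By Eq.~(\ref{local}), the Hamiltonian for $|\mathrm{Im}\,\tilde X|\le\sigma/2$ becomes
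\[
\mathcal V_y(\tilde X)+O(|\tilde P|^3+|\mu||\tilde P|^2),
\]
where $\mathcal V_y$ is present only on the middle part. Along the trajectories we thus have $\tilde P=O(\eta^{2/3})$, and $\tilde X$ changes by $O(\eta^{4/3})$. The final momentum is
\[
P=\varphi'(X)-\int\mathcal V_y'(X)\,dy+O(\eta^2)=O(\eta^2),
\]
where we differentiated Eq.~(\ref{cauchy}) on a smaller neighborhood. This is Eq.~(\ref{wide}) with $\eta^2$ in place of $\eta$. Lemma 4 applies with $w=1$ and gives an error $O(\hbar)$.

We repeat the step $j$ times, where $2^j\kappa\ge2$. The number of steps and all neighborhoods are independent of $N$. At the end $P=O(N^{-2})$, so the phase in Eq.~(\ref{wkb}) is constant up to $O(1/N)$ on each interval. Moreover, $X\to c\xi$ together with its derivative. The state is therefore $\Psi[z_{\rm flat},\xi_*f]$, up to a phase and an error $o(1)$.

\begin{thebibliography}{99}

\bibitem{ziegler} K. Ziegler, \emph{Dynamical creation of entangled bosonic states in a double well}, arXiv:1103.4231.

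\bibitem{agarwal} G. S. Agarwal, R. R. Puri and R. P. Singh, Phys. Rev. A \textbf{56}, 2249 (1997).

\bibitem{molmer} K. M{\o}lmer and A. S{\o}rensen, Phys. Rev. Lett. \textbf{82}, 1835 (1999).

\bibitem{watanabe} G. Watanabe, \emph{Efficient creation of maximally entangled states by modulation of tunneling rates}, arXiv:0901.3850.

\bibitem{vanhaele} G. Vanhaele and P. Schlagheck, \emph{NOON states with ultracold bosonic atoms via resonance- and chaos-assisted tunneling}, arXiv:2008.12156.

\bibitem{bychek} A. A. Bychek, D. N. Maksimov and A. R. Kolovsky, \emph{NOON state of Bose atoms in the double-well potential via an excited state quantum phase transition}, arXiv:1801.05103.

\bibitem{micheli} A. Micheli, D. Jaksch, J. I. Cirac and P. Zoller, Phys. Rev. A \textbf{67}, 013607 (2003).

\bibitem{lapert} M. Lapert, G. Ferrini and D. Sugny, \emph{Optimal control of quantum superpositions in a bosonic Josephson junction}, arXiv:1106.2316.

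\bibitem{zhang} X. Zhang, Z. Hu and Y.-C. Liu, \emph{Fast generation of GHZ-like states using collective-spin XYZ model}, arXiv:2311.04560.

\bibitem{wen} Z. Wen and Y.-C. Liu, \emph{Fast and scalable generation of GHZ states via machine learning}, arXiv:2612.50416.

\bibitem{yin} C. Yin, \emph{Fast and accurate Greenberger-Horne-Zeilinger encoding using all-to-all interactions}, arXiv:2406.10336.

\bibitem{shou} L. Shou, T. C. Mooney, T. Upadhyaya and A. V. Gorshkov, \emph{Fast GHZ encoding with $1-o(1)$ fidelity}, arXiv:2608.26241.

\bibitem{liu} Y. C. Liu, Z. F. Xu, G. R. Jin and L. You, Phys. Rev. Lett. \textbf{107}, 013601 (2011).

\bibitem{hp} T. Holstein and H. Primakoff, Phys. Rev. \textbf{58}, 1098 (1940).

\bibitem{beauchard} K. Beauchard and E. Pozzoli, \emph{Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms}, arXiv:2410.02383.

\bibitem{dixmier} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96}, 209 (1968).

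\end{thebibliography}

\end{document}
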